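\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\operatorname{B}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The ideal cell bound for convex tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every convex body $P$ which tiles $\R^3$ by congruent copies satisfies
\[
  \mathcal H^2(\partial P)>5.2544\,|P|^{2/3},
\]
so that it is less efficient than the ideal foam cell with $13.39\ldots$ faces. The same bound holds on average in every tiling by convex cells of unit volume and diameter at most $200$. For normal tilings by convex cells containing unit balls, we raise Bezdek's lower bound on the average surface area from $13.85\ldots$ to $16.47$. The conjectured value is $12\sqrt2=16.97\ldots$
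\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A tiling of $\R^3$ by convex bodies is \emph{normal} if the diameters of its cells are bounded above and their volumes are bounded away from zero. The cells are then polyhedra. They need not be congruent, and the tiling need not be periodic or face-to-face. For a function $f$ of the cells we put
\[
  \av f:=\liminf_{R\to\infty}\frac1{\#\mathcal T_R}\sum_{P\in\mathcal T_R}f(P),
\]
where $\mathcal T_R$ is the set of cells contained in $[-R/2,R/2]^3$. We write $\Vol(P):=|P|$ and $\Area(P):=\mathcal H^2(\partial P)$.

This paper concerns lower bounds for $\av\Area$ when either the volume or the inradius of the cells is prescribed. The first question is Kelvin's problem for convex cells. Its customary benchmark is the \emph{ideal cell} of Coxeter's statistical honeycomb~\cite{Coxeter1958}, a fictitious regular polyhedron with dihedral angles $2\pi/3$ and $13.397\ldots$ faces. At unit inradius its area would be
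\[
  \sigma_*=\frac{4\pi}{\sqrt2\,(3\arccos\frac13-\pi)}=16.11826\ldots,
\]
where the denominator is Rogers's density bound~\cite{Rogers1958}. At unit volume its area would be $(9\sigma_*)^{1/3}=5.25436\ldots$ This number serves in the literature on foams as a conjectural lower bound for partitions into equal volumes; see for instance~\cite{GlicksmanRios2007}, and~\cite{Kusner1992} for a rigorous bound on the number of faces in minimal foams. We establish it for convex cells in the following form.

\begin{theorem}[Fixed volume]\label{thm:volume}
Every normal tiling of $\R^3$ by convex cells of unit volume satisfies
\begin{equation}\label{eq:rms}
  \av{\Area^2}^{1/2}>5.2544>(9\sigma_*)^{1/3}.
\end{equation}
If the cells have diameter at most $200$, then also
\begin{equation}\label{eq:mean}
  \av{\Area}>5.2544 .
\end{equation}
In particular, by \eqref{eq:rms}, every convex body $P$ which tiles $\R^3$ by congruent copies satisfies $\Area(P)>5.2544\,\Vol(P)^{2/3}$.
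\end{theorem}

The polyhedral version of the Weaire--Phelan partition has $\av\Area\approx5.297$, see~\cite{KusnerSullivan1996,WeairePhelan1994}, so \eqref{eq:mean} is within $0.9\%$ of the optimum. The isoperimetric inequality gives only $4.835\ldots$, and we know of no better published bound without restrictions on the facets or on the symmetry of the tiling. For parallelohedra the sharp constant $5.3147\ldots$ was found by Hales and Song~\cite{HalesSong2026} and by Cesaroni and Novaga~\cite{CNvolume}. Novaga and Song~\cite{NovagaSong2026} solved the four-dimensional analogue.

The second question was raised by Bezdek~\cite{Bezdek2013}. He asked whether $\av\Area\ge12\sqrt2=16.9705\ldots$ whenever each cell contains a unit ball, and proved that
\[
  \av\Area\ge 24/\sqrt3=13.8564\ldots
\]
For the Voronoi tilings of unit ball packings, a positive answer would strengthen the Kepler conjecture. In that case the best known bound is $16.6508\ldots$, which follows from Hales's strong dodecahedral theorem~\cite{HalesStrong}. Cesaroni and Novaga~\cite{CNinradius} have recently answered the question for parallelohedra.

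\begin{theorem}[Fixed inradius]\label{thm:inradius}
Every normal tiling of $\R^3$ by convex cells, each containing a unit ball, satisfies
\[
  \av\Area>16.47 .
\]
The constant can be replaced by $16.66$ for the Voronoi tiling of a packing of unit balls, and by $16.68$ if all cells have the same volume.
\end{theorem}

We stress what is not proved. Theorem~\ref{thm:inradius} removes about five sixths of the gap in Bezdek's problem, but it does not reach $12\sqrt2$, and that problem remains open. We have also been unable to remove the diameter bound from \eqref{eq:mean}, because our argument does not control extremely long and thin cells.

From~\cite{CNinradius} we take the idea of combining a fixed-volume inequality with a packing bound. In another part of that paper the facet normals are frozen, and a concavity property under parallel displacements of the facets leads to a contact configuration. The tangency slacks are then paid for by the excess of the volume over the packing bound. For a general cell, we too work at fixed normals, with the Brunn--Minkowski inequality and a weighted form of Lindel\"of's circumscribed polyhedron. The tiling enters through the fact that the dihedral angles are at most $2\pi/3$ on average, which Bezdek~\cite{Bezdek2013} also exploits. The new ingredient is Proposition~\ref{prop:edge}, an inequality between the area, the volume and the total edge length of an arbitrary convex polyhedron.

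Estimating facet by facet with the help of Euler's formula goes back to Goldberg~\cite{Goldberg1935} and Fejes T\'oth~\cite{FejesToth1964}. We use the linearized form of this method familiar from~\cite{BPT2014,HalesHoneycomb}. The proof of Theorem~\ref{thm:volume} needs only classical convexity, whereas Theorem~\ref{thm:inradius} also relies on computer-assisted theorems of Hales and his collaborators, recalled in Section~\ref{sec:deficit}.

\smallskip
\noindent{\bf Plan of the paper.}
Section~\ref{sec:excess} defines the edge excess of a polyhedron and shows that its average over a tiling is nonnegative. Section~\ref{sec:comparison} constructs the comparison polyhedron. Section~\ref{sec:edge} proves the inequality for the edge length and deduces an upper bound for the edge excess, Corollary~\ref{cor:excess}. Section~\ref{sec:deficit} combines this bound with estimates for sphere packings. Both theorems are proved in Section~\ref{sec:proof}.

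\smallskip
\noindent{\bf AI statement.} This paper was written by an AI system. The numerical values are evaluations of the elementary functions displayed in the text. They have not been checked with software.

\section{The edge excess of a tiling}\label{sec:excess}

We refer to~\cite{Schneider2014} for the standard facts on convex bodies. Let $P$ be a convex polyhedron with area $S$ and volume $V$. We set
\begin{equation}\label{eq:rhosigma}
  \rho:=\frac{3V}{S},\qquad \sigma:=\frac{S^3}{9V^2},
  \qquad\text{so that}\qquad S=\sigma\rho^2,\quad V=\frac{\sigma\rho^3}{3}.
\end{equation}
The isoperimetric inequality reads $\sigma\ge4\pi$. Let $\ell_e$ be the length of the edge $e$, and let $\alpha_e\in(0,\pi)$ be the angle between the outer normals of its two facets. Put
\[
  L:=\sum_e\ell_e,\qquad M:=\frac12\sum_e\ell_e\alpha_e,\qquad
  X:=\sum_e\ell_e\Bigl(\alpha_e-\frac\pi3\Bigr).
\]
Thus $M$ is $2\pi$ times the mean width. We call $X$ the \emph{edge excess}.

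\begin{lemma}\label{lem:average}
Every normal convex tiling satisfies $\av X\ge0$.
\end{lemma}

\begin{proof}
Take a point on an edge of a cell, other than a vertex or a crossing of nonparallel edges. Suppose that it lies on edges of exactly $j$ cells. If it also lies in the relative interior of a facet, the $j$ dihedral angles $\pi-\alpha_e$ add up to $\pi$, and $j\ge2$. Otherwise they add up to $2\pi$, and $j\ge3$. The sum of the numbers $\alpha_e-\pi/3$ at this point is $2\pi j/3-\pi$ in the first case and $2\pi j/3-2\pi$ in the second. In both cases it is nonnegative.

By normality, each cell has a bounded number of neighbours, hence of facets, so $L$ is uniformly bounded. Integration along the edges gives $\sum_{P\in\mathcal T_R}X(P)\ge-O(R^2)$, while $\#\mathcal T_R$ has order $R^3$.
\end{proof}

\begin{lemma}\label{lem:excess}
Every convex polyhedron satisfies
\[
  X\le\frac{\sqrt3}{2}\bigl(\sqrt3\,\sigma\rho-L\bigr),\qquad X\le0.62\,\sigma\rho,\qquad X\le M .
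\]
\end{lemma}

\begin{proof}
Move all facet planes outwards by $t\ge0$. The new polyhedron has volume $V+St+Et^2+O(t^3)$, where $E:=\sum_e\ell_e\tan(\alpha_e/2)$. By the Brunn--Minkowski inequality, the cube root of this volume is concave in $t$. This gives the classical estimate
\[
  E\le\frac{S^2}{3V}=\sigma\rho,
\]
see~\cite[p.~287]{FejesToth1964}. The first two claims follow from it and from the inequalities
\[
  \alpha-\frac\pi3\le\frac32\Bigl(\tan\frac\alpha2-\frac1{\sqrt3}\Bigr),
  \qquad
  \alpha-\frac\pi3\le0.62\tan\frac\alpha2 .
\]
The former is a tangent line inequality. The latter holds because the maximum of $\alpha-0.62\tan(\alpha/2)$ on $(0,\pi)$ is $1.035\ldots<\pi/3$.

Finally, the planes meeting $P$ have measure $M$, and those meeting a segment of length $\ell$ have measure $\pi\ell$. Almost every plane meeting $P$ meets at least three edges. Hence $\pi L\ge3M$, and $X=2M-\pi L/3\le M$.
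\end{proof}

\section{The comparison polyhedron}\label{sec:comparison}

In this section and the next we rescale $P$ so that $\rho=1$. Let $u_F$ and $U_F$ be the outer unit normal and the area of the facet $F$. Then $\sum_FU_F=\sigma=3V$. We first displace the facets, keeping their normals fixed, until each of them subtends a solid angle controlled by $U_F$ alone. The construction is the case $p=3$ of the discrete $L_p$ Minkowski problem~\cite{HLYZ2005}.

\begin{lemma}\label{lem:K}
There are numbers $k_F>0$ and $\beta\in(0,1]$ such that the polyhedron
\[
  K:=\{x:\ x\cdot u_F\le k_F\ \text{for all }F\}
\]
has, for every $F$, a facet with normal $u_F$ and area $\beta U_Fk_F^2$.
\end{lemma}

\begin{proof}
Maximize $\Vol(K)/\sum_FU_Fk_F^3$ over the nonzero vectors $(k_F)$ with nonnegative entries. The quotient is scale invariant, so there is a maximizer with $\sum_FU_Fk_F^3=\sigma$, and $\beta:=3\Vol(K)/\sigma$ is positive.

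The derivative of $\Vol(K)$ with respect to $k_F$ is the area $A_F$ of $K\cap\{x\cdot u_F=k_F\}$. Therefore $A_F=\beta U_Fk_F^2$ if $k_F>0$, and $A_F=0$ if $k_F=0$. In particular no facet of $K$ contains the origin. The origin is thus an interior point, and all $k_F$ are positive.

By H\"older's inequality and Minkowski's first inequality,
\[
  \frac\sigma3\ge\frac13\sum_FU_Fk_F\ge\Vol(P)^{2/3}\Vol(K)^{1/3}=\frac\sigma3\,\beta^{1/3}.\qedhere
\]
\end{proof}

Let $Q_F$ be the radial projection onto $\mathbb S^2$ of the facet of $K$ with normal $u_F$. These polygons tile the sphere, and
\begin{equation}\label{eq:sec}
  \int_{Q_F}(x\cdot u_F)^{-3}\,dx=\beta U_F\le U_F .
\end{equation}

For $j\ge4$ put $t_j:=j\tan(\pi/j)$. Let $\Omega_j(U)$ be the solid angle subtended by a regular $j$-gon of area $U$ which touches $\mathbb S^2$ at its centre. Let $\Omega_\infty(U)$ be the same quantity for a disc. With $T=\tan(\pi/j)$ and $R^2=1+(1+T^2)U/t_j$, we have
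\begin{equation}\label{eq:Omega}
\begin{aligned}
  \Omega_j(U)&=2j\arctan\frac{T(R-1)}{R+T^2}, &
  \Omega_j'(U)&=\frac1{(1+U/t_j)R},\\
  \Omega_\infty(U)&=2\pi\bigl(1-(1+U/\pi)^{-1/2}\bigr),\quad &
  \Omega_\infty'(U)&=(1+U/\pi)^{-3/2}.
\end{aligned}
\end{equation}
Among sets of given area, a cap centred at $u_F$ minimizes the integral in \eqref{eq:sec}. Hence
\begin{equation}\label{eq:cap}
  |Q_F|\le\Omega_\infty(U_F)\le U_F .
\end{equation}

To improve \eqref{eq:cap} we use the moment lemma of Fejes T\'oth~\cite{FejesToth1964}. Let $g$ be nondecreasing, and consider the convex spherical polygons of given area, with at most $j$ sides, in the open hemisphere centred at $u$. The lemma states that among them the regular $j$-gon centred at $u$ minimizes $\int g(\operatorname{dist}(x,u))\,dx$.

Very small facets can give the other facets many sides, so they must be left out of Euler's formula. We call $F$ \emph{small} if $U_F\le0.01$, and \emph{large} otherwise. Let $a$ be the total area of the small facets of $P$. For $m\ge3$ define
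\[
  \widehat\Omega_m(U):=
  \begin{cases}
    \Omega_{\max\{m,4\}}(U)&\text{if $m\le6$ and $0.8\le U\le1.6$},\\
    \Omega_\infty(U)&\text{otherwise}.
  \end{cases}
\]

\begin{proposition}\label{prop:angles}
Suppose that $a<4\pi/9$. Then $P$ has at least four large facets, and there are integers $m_F\ge3$ such that
\[
  \sum_{F\ \mathrm{large}}(6-m_F)\ge12,\qquad
  \sum_{F\ \mathrm{large}}\widehat\Omega_{m_F}(U_F)\ge4\pi-2.5\,a .
\]
\end{proposition}

\begin{proof}
Suppose that a unit vector $v$ satisfies $v\cdot u_F\le0$ for all large $F$. Then the projection of $P$ along $v$ has area at most $a$. The sections of $P$ orthogonal to $v$ therefore have areas $A(t)\le a$. The coarea formula and the planar isoperimetric inequality give
\[
  S\ge\int2\sqrt{\pi A(t)}\,dt\ge2\sqrt{\pi/a}\;V>3V,
\]
which contradicts $\rho=1$. Consequently
\[
  K^+:=\{x:\ x\cdot u_F\le k_F\ \text{for all large }F\}
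\]
is bounded, and there are at least four large facets.

For each large $F$, the polyhedron $K^+$ has a facet with normal $u_F$. Let $m_F$ be its number of sides and let $Q_F^+\supset Q_F$ be its radial projection. Euler's formula gives $\sum(6-m_F)\ge12$. The areas $|Q_F^+|$ add up to $4\pi$. By \eqref{eq:cap}, the numbers $e_F:=|Q_F^+\setminus Q_F|$ add up to at most $a$. It is thus enough to show that
\begin{equation}\label{eq:oneface}
  |Q_F^+|\le\widehat\Omega_{m_F}(U_F)+2.5\,e_F .
\end{equation}

We drop the index $F$. By \eqref{eq:cap} we have $|Q^+|\le\Omega_\infty(U)+e$. So we may assume that $m\le6$ and $0.8\le U\le1.6$. Put $j=\max\{m,4\}$. On this interval $\Omega_\infty-\Omega_j<0.03$ by \eqref{eq:Omega}, which proves \eqref{eq:oneface} when $e\ge0.02$.

Let $e<0.02$, and set $g(x):=\min\{(x\cdot u)^{-3},2.5\}$ and $U':=U+2.5\,e<1.65$. By \eqref{eq:sec}, $\int_{Q^+}g\le U'$. On the regular spherical $j$-gon of area $\Omega_j(U')$ centred at $u$, we have
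\[
  (x\cdot u)^{-3}\le(1+U'/2)^{3/2}<2.5,
\]
so the integral of $g$ over this polygon is exactly $U'$. The moment lemma now gives $|Q^+|\le\Omega_j(U')$. Since $\Omega_j'\le1$, this implies \eqref{eq:oneface}.
\end{proof}

\section{An isoperimetric inequality with edge length}\label{sec:edge}

The next proposition quantifies the fact that a polyhedron with a small isoperimetric quotient must have a large total edge length.

\begin{proposition}\label{prop:edge}
Every convex polyhedron satisfies
\begin{equation}\label{eq:edge}
  0.56\,\sigma+0.254\,\frac L\rho\ge\sigma_0:=16.12 .
\end{equation}
\end{proposition}

For the regular dodecahedron the left-hand side is $16.16\ldots$ The ideal cell would have $L/\rho=\sqrt3\,\sigma_*$, and it would narrowly violate \eqref{eq:edge}. The gain comes from the fact that a facet has an integer number of sides.

The proof requires two lemmas. We keep the normalization $\rho=1$ and put $t_3:=3+\pi/2$. The sequence $(t_n)_{n\ge3}$ decreases to $\pi$.

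\begin{lemma}\label{lem:length}
If $P$ has at least four large facets, there are integers $n_F\ge3$ such that
\[
  \sum_{F\ \mathrm{large}}(6-n_F)=12,\qquad
  L\ge\sum_{F\ \mathrm{large}}\sqrt{t_{n_F}U_F}+(2-\sqrt2)\sum_{F\ \mathrm{small}}\sqrt{\pi U_F}.
\]
\end{lemma}

\begin{proof}
Join two large facets when they share an edge. The resulting graph is simple and planar. Extend it to a triangulation of the sphere on the same vertices, and let $n_F$ be the degrees in this triangulation. Then $n_F\ge3$ and $\sum(6-n_F)=12$.

Fix a large facet $F$ and write $n=n_F$. Let $p_F$ be its weighted perimeter, in which sides shared with large facets have weight $1$ and the other sides have weight $\sqrt2$. Choose $n$ unit vectors $\nu_i$ parallel to $F$, including the outer normals of all sides of weight $1$. In the plane of these vectors put
\[
  W:=\{y:\ |y|\le\sqrt2,\ y\cdot\nu_i\le1\text{ for }1\le i\le n\}.
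\]
If $2\theta_1,\dots,2\theta_n$ are the angles between consecutive $\nu_i$, Jensen's inequality gives
\[
  |W|=\sum_i\gamma(\theta_i)\ge n\,\gamma(\pi/n)=t_n,
  \qquad
  \gamma(\theta):=\int_0^\theta\sec^2\bigl(\min\{t,\pi/4\}\bigr)\,dt .
\]
At the normal of each side of $F$, the support function of $W$ is at most the weight of that side. Minkowski's inequality for mixed areas therefore yields $p_F\ge2\sqrt{t_nU_F}$.

A side of weight $\sqrt2$ is also a side of a small facet. Hence
\[
  2L\ge\sum_{F\ \mathrm{large}}p_F+(2-\sqrt2)\sum_{F\ \mathrm{small}}\mathcal H^1(\partial F),
\]
and it remains to apply the isoperimetric inequality to the small facets.
\end{proof}

\begin{lemma}\label{lem:scalar}
For all integers $n,m\ge3$ and all $U\ge0.01$ we have $f_n(U)\ge g_m(U)$, where
\begin{align*}
  f_n(U)&:=0.56\,U+0.254\sqrt{t_nU}-0.0124\,(6-n),\\
  g_m(U)&:=1.2694\,\bigl(\widehat\Omega_m(U)+0.0013\,(6-m)\bigr).
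\end{align*}
\end{lemma}

\begin{proof}
For $n=3,\dots,8$, the numbers $\sqrt{t_n}$ are, to four decimals,
\[
  2.1379,\quad 2,\quad 1.9060,\quad 1.8612,\quad 1.8360,\quad 1.8204,
\]
and $\sqrt{t_n}>1.7724$ for all $n$. It follows that
\begin{equation}\label{eq:56}
  f_n\ge\min\{f_5,f_6\}\qquad\text{on }[0.8,1.6].
\end{equation}

\medskip
\noindent\textbf{Case 1: $0.8\le U\le1.6$.}
Here $g_4\le g_3$, and $g_m\le g_7$ for $m\ge7$. By \eqref{eq:56} we need only consider $n\in\{5,6\}$ and $m\in\{3,5,6,7\}$. At $U=1.2$, formula \eqref{eq:Omega} gives the following values, to within one unit in the last place.
\[
\begin{array}{c|cc|cccc}
 &f_5&f_6&g_3&g_5&g_6&g_7\\ \hline
 \text{value}&1.189922&1.189869&1.187362&1.189631&1.189737&1.189555\\
 \text{derivative}&0.78097&0.77578&0.77196&0.77788&0.77977&0.78136
\end{array}
\]
The functions $-f_n''$ and $-g_m''$ are positive and decreasing. At $U=0.8,\,1,\,1.3$ the former is less than $0.170,\,0.122,\,0.082$, respectively. At $U=1,\,1.3,\,1.6$ the latter exceeds $0.303,\,0.253,\,0.214$, respectively. Hence $\varphi:=f_n-g_m$ satisfies $\varphi''\ge0.13$ on $[0.8,1.6]$, and so
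\[
  \varphi\ge\varphi(1.2)-\frac{\varphi'(1.2)^2}{0.26}.
\]
For $m\ge5$ we have $\varphi(1.2)\ge0.00013$ and $|\varphi'(1.2)|\le0.0056$. For $m=3$ we have $\varphi(1.2)>0.002$ and $|\varphi'(1.2)|<0.01$. In both cases $\varphi>0$.

\medskip
\noindent\textbf{Case 2: $U>1.6$.}
We use $g_m\le1.2694\,\Omega_\infty+0.005$. At $U=1.6$ the right-hand side is less than $1.489$, whereas $f_n(1.6)>1.493$ by \eqref{eq:56}. On $[1.6,2.3]$ we have $f_n'>0.70>1.2694\,\Omega_\infty'$. On $[2.3,\infty)$ we have $f_n'>0.56>1.2694\,\Omega_\infty'$. This proves the claim.

\medskip
\noindent\textbf{Case 3: $0.01\le U<0.8$.}
Since $-\Omega_\infty''$ is decreasing, so is $(U-\Omega_\infty(U))/U^2$. Its value at $0.8$ exceeds $0.197$. With $x=\sqrt U$ we obtain
\[
  f_n-g_m\ge q(x):=0.254\sqrt{t_n}\,x-0.7094\,x^2+0.25\,x^4-0.0124\,(6-n)-0.005 .
\]
The function $q'$ is convex for $x\ge0$, positive at $0$, and negative at $\sqrt{0.8}$. Thus $q$ attains its minimum over $[0.1,\sqrt{0.8}]$ at an endpoint. We have $q(0.1)>0.004$ for every $n$. By \eqref{eq:56}, the other endpoint needs to be checked only for $n=5,6$, and there $q(\sqrt{0.8})>0.008$.
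\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
The inequality is scale invariant, so let $\rho=1$.

Suppose first that $a\ge4\pi/9$. For every $U>0$,
\[
  0.56\,U+0.254\sqrt{\pi U}\ge\Omega_\infty(U).
\]
Indeed, for $U\le1$ the left-hand side is at least $U$, and for $U\ge1$ it suffices to note that $\Omega_\infty(U)-0.56\,U<0.28$. If $U\le0.01$, the left-hand side is at least $5U\ge\Omega_\infty(U)+4U$. Since $L\ge\sum_F\sqrt{\pi U_F}$, estimate \eqref{eq:cap} gives $0.56\,\sigma+0.254\,L\ge4\pi+4a>18$.

Now let $a<4\pi/9$. For a small facet,
\[
  0.56\,U_F+0.254\,(2-\sqrt2)\sqrt{\pi U_F}\ge3.19\,U_F .
\]
We apply Lemma~\ref{lem:length}, Lemma~\ref{lem:scalar} and Proposition~\ref{prop:angles}, in this order:
\begin{align*}
  0.56\,\sigma+0.254\,L
  &\ge12\cdot0.0124+\sum_{F\ \mathrm{large}}f_{n_F}(U_F)+3.19\,a\\
  &\ge0.1488+\sum_{F\ \mathrm{large}}g_{m_F}(U_F)+3.19\,a\\
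  &\ge0.1488+1.2694\,(4\pi-2.5\,a+0.0156)+3.19\,a>16.1203.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:excess}
Let $\kappa:=\sqrt3/0.508=3.4095\ldots$ Every convex polyhedron satisfies
\begin{equation}\label{eq:excess}
  \frac X\kappa\le\rho\,\min\{\sigma-\sigma_0,\ 0.182\,\sigma\}.
\end{equation}
\end{corollary}

\begin{proof}
Since $0.56+0.254\sqrt3<1$, Proposition~\ref{prop:edge} gives $0.254\,(\sqrt3\,\sigma-L/\rho)\le\sigma-\sigma_0$. Now apply the first two inequalities of Lemma~\ref{lem:excess}, noting that $0.62/\kappa<0.182$.
\end{proof}

\section{The volume--tangency deficit inequality}\label{sec:deficit}

In this section each cell $P$ contains a unit ball $\Ball(o_P,1)$. If $h_F\ge1$ is the distance from $o_P$ to the plane of the facet $F$, then
\[
  (\rho-1)S=3V-S=\sum_F|F|\,(h_F-1)\ge0 .
\]
Thus $\rho\ge1$, and $\rho-1$ is the mean tangency slack, in the terminology of~\cite{CNinradius}. Packing bounds force some slack to be present. They cannot simply be inserted into Theorem~\ref{thm:volume}, because $V^{2/3}$ is concave and the excess volume might be concentrated in a few large cells. We therefore truncate the volume in two ways.

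We use the following three theorems.
\begin{itemize}
\item \emph{The Kepler conjecture}~\cite{HalesKepler,Flyspeck}. A packing of unit balls has density at most $\pi/\sqrt{18}$. By periodic repetition, a cube of side $R$ contains at most $R^3/(4\sqrt2)$ nonoverlapping unit balls.
\item \emph{The local annulus inequality}~\cite{HalesDSP,Flyspeck}. If the points $v_i$ have mutual distances at least $2$ and satisfy $2\le|v_i|\le2.52$, then $\sum_i(2.52-|v_i|)/0.52\le12$.
\item \emph{The strong dodecahedral theorem}~\cite{HalesStrong}. Every bounded Voronoi cell of a packing of unit balls has area at least $16.6508$.
\end{itemize}

Let $P_{-t}:=\{x:\Ball(x,t)\subset P\}$, and define
\[
  V_1:=\min\Bigl\{V,\ 7.24+\frac S5\Bigr\},\qquad
  V_2:=\begin{cases}V&\text{if }\rho\le2.25,\\ V-\Vol(P_{-1})+4\sqrt2&\text{if }\rho>2.25.\end{cases}
\]

\begin{lemma}\label{lem:packing}
We have $\av{V_1}\ge44\pi/25$ and $\av{V_2}\ge4\sqrt2$.
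\end{lemma}

\begin{proof}
Let $Y$ be the union of the balls $\Ball(o_P,1.2)$. A plane at distance $h\le1.2$ from $o_P$ cuts from $\Ball(o_P,1.2)$ a cap of volume $w(h)=\frac\pi3(1.2-h)^2(2.4+h)$. Extended by zero, $w$ is convex, so $w(h)\le w(1)(1.26-h)/0.26$ on $[1,1.26]$. By the local annulus inequality, the part of $Y$ in the Voronoi cell of $o_P$ has volume at least
\[
  \frac{4\pi}3\,1.2^3-12\,w(1)=\frac{44\pi}{25}.
\]
On the other hand, the unit balls of the other cells do not meet the interior of $P$. Up to a null set, $Y\cap P$ is therefore contained in $\Ball(o_P,1.2)\cup(P\setminus P_{-0.2})$, and $|Y\cap P|\le V_1$. Comparing the two estimates in a large cube proves the first claim.

For the second, consider a cell with $\rho>2.25$. By averaging, some translate of the FCC lattice with minimum distance $2$ has at least $\Vol(P_{-1})/(4\sqrt2)$ points in $P_{-1}$. Replace $\Ball(o_P,1)$ by the unit balls centred at these points. Doing this in all such cells gives a new packing, to which we apply the Kepler bound. Since $\sum_{P\in\mathcal T_R}V=R^3-O(R^2)$, we obtain $\sum_{P\in\mathcal T_R}(V_2-4\sqrt2)\ge-O(R^2)$.
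\end{proof}

\begin{lemma}\label{lem:inner}
If $P$ contains a unit ball, then
\[
  D:=S-V+\Vol(P_{-1})\ge\max\Bigl\{\frac23M,\ \sqrt{4\pi S}-\frac{4\pi}3\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $S(t)$ and $M(t)$ refer to $P_{-t}$, for $0\le t<1$. Then $D=S-\int_0^1S(t)\,dt$. The inclusion $P_{-t-\delta}+\Ball(0,\delta)\subset P_{-t}$ and Steiner's formula show that $S(t)$ is decreasing, with $S'(t)\le-2M(t)$ almost everywhere.

If $o_P=0$, then $(1-t)P\subset P_{-t}$. Hence $M(t)\ge(1-t)M$, and $S(t)\le S-(2t-t^2)M$. Minkowski's inequality $M(t)^2\ge4\pi S(t)$ gives instead $\sqrt{S(t)}\le\sqrt S-\sqrt{4\pi}\,t$. Integrating these two bounds for $S(t)$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:deficit}
If a convex polyhedron contains a unit ball, then
\begin{equation}\label{eq:deficit}
  S-0.75\,V_1-0.85\,V_2-\frac7{15}\,\frac X\kappa\ge\frac7{15}\,\sigma_0=7.5226\ldots
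\end{equation}
If moreover $S\ge16.6508$, then
\begin{equation}\label{eq:deficitVor}
  S-V_2-0.182\,\frac X\kappa\ge11.0039 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi$ be the left-hand side of \eqref{eq:deficit}. We use \eqref{eq:rhosigma} and \eqref{eq:excess} throughout.

\medskip
\noindent\textbf{Case 1: $1\le\rho\le1.38$.}
Since $V_1\le V=V_2$,
\[
  \Phi\ge\sigma\Bigl(\rho^2-\frac8{15}\rho^3\Bigr)-\frac7{15}\,\rho\min\{\sigma-\sigma_0,\,0.182\,\sigma\}.
\]
For $\sigma\ge19.71$ the minimum equals $0.182\,\sigma$, and the right-hand side increases with $\sigma$. It is therefore enough to estimate it for $\sigma\le19.71$. There it is at least
\[
  \frac7{15}\,\sigma_0+\frac{\rho-1}{15}\bigl(7\sigma_0-\sigma\rho(8\rho-7)\bigr),
\]
and $\sigma\rho(8\rho-7)<110<7\sigma_0$.

\medskip
\noindent\textbf{Case 2: $1.38\le\rho\le2.25$.}
Now we use $V_1\le7.24+S/5$, which gives
\[
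  \Phi\ge0.85\,\sigma\Bigl(\rho^2-\frac{\rho^3}3\Bigr)-\frac7{15}\,\rho\,(\sigma-\sigma_0)-5.43 .
\]
The coefficient of $\sigma$ is positive in this range, so we may replace $\sigma$ by $4\pi$. The resulting function of $\rho$ is concave, and it exceeds $7.8$ at both endpoints.

\medskip
\noindent\textbf{Case 3: $\rho>2.25$.}
Here $S-V_2=D-4\sqrt2$, and so
\[
  \Phi\ge0.85\,D-10.24-\frac7{15}\,\frac X\kappa .
\]
Lemma~\ref{lem:inner} and $\sigma\ge4\pi$ give $D>24$. If $\sigma\le\sigma_0$, then $X\le0$ and $\Phi>10$. If $\sigma\ge\sigma_0$, the same lemma gives $D>27.8$. Moreover $X\le M\le1.5\,D$ by Lemmata~\ref{lem:excess} and~\ref{lem:inner}. Thus $\Phi\ge0.644\,D-10.24>7.6$. This completes the proof of \eqref{eq:deficit}.

\medskip
We turn to \eqref{eq:deficitVor}. If $\rho>2.25$, the bounds $D>24$ and $X\le1.5\,D$ show that the left-hand side exceeds $0.91\,D-4\sqrt2>16$. If $1\le\rho\le2.25$, it is at least
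\[
  \sigma\Bigl(\rho^2-\frac{\rho^3}3-0.182\,\rho\Bigr)+0.182\,\sigma_0\rho .
\]
The coefficient of $\sigma$ is positive, so we may replace $\sigma$ by $\max\{16.6508/\rho^2,4\pi\}$. Put $\rho_1:=\sqrt{16.6508/(4\pi)}$. The resulting function is concave on $[1,\rho_1]$ and on $[\rho_1,2.25]$. Its values at $1$, $\rho_1$ and $2.25$ exceed $11.0039$, $11.006$ and $17$, respectively.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We use repeatedly that $\av{f+g}\ge\av f+\av g$.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $c:=(9\sigma_0)^{1/3}=5.254553\ldots$ A cell of unit volume has $\rho=3/S$ and $\sigma=S^3/9$. Corollary~\ref{cor:excess} therefore reads
\begin{equation}\label{eq:unit}
  \frac X\kappa\le\min\Bigl\{\frac{S^3-c^3}{3S},\ \frac{0.182\,S^2}3\Bigr\}.
\end{equation}
Since
\[
  \frac{S^2-c^2}2-\frac{S^3-c^3}{3S}=\frac{(S-c)^2(S+2c)}{6S}\ge0,
\]
we have $S^2\ge c^2+2X/\kappa$. Lemma~\ref{lem:average} now gives $\av{S^2}\ge c^2$, which proves \eqref{eq:rms}. A tiling by congruent convex bodies is normal and has constant $S$, so the last assertion of the theorem follows as well.

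To prove \eqref{eq:mean}, put $u:=S-c$. We claim that
\begin{equation}\label{eq:linear}
  \frac X\kappa\le(c+0.006)\,u+0.00072
\end{equation}
for every cell of unit volume which has area at most $80$ or diameter at most $200$.

If $S\le5.62$, we use the first bound in \eqref{eq:unit}, which equals $cu+u^3/(3S)$. For $u\le0$,
\[
  \frac{u^3}{3S}-0.006\,u\le0.006\,|u|-\frac{|u|^3}{3c}\le0.004\sqrt{0.006\,c}<0.00072 .
\]
For $0\le u\le5.62-c$, the function $u^3/(3(c+u))-0.006\,u$ is convex, and it is less than $0.00072$ at both endpoints.

If $5.62\le S\le80$, we use the second bound in \eqref{eq:unit}, which is convex in $S$. At the two endpoints it is less than $1.917$ and $389$, while the right-hand side of \eqref{eq:linear} exceeds $1.922$ and $393$.

If $S\ge80$, the diameter is at most $200$. Lemma~\ref{lem:excess} then gives $X/\kappa\le400\pi/\kappa<369$, and \eqref{eq:linear} holds again.

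Averaging \eqref{eq:linear} and using Lemma~\ref{lem:average}, we obtain
\[
  \av S\ge c-\frac{0.00072}{c+0.006}>5.2544 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inradius}]
We average \eqref{eq:deficit} and apply Lemmata~\ref{lem:average} and~\ref{lem:packing}. This gives
\[
  \av S\ge\frac7{15}\,\sigma_0+0.75\cdot\frac{44\pi}{25}+0.85\cdot4\sqrt2=16.477\ldots
\]

For a Voronoi tiling, the strong dodecahedral theorem allows us to average \eqref{eq:deficitVor} instead. We find $\av S\ge11.0039+4\sqrt2>16.66$.

Finally, suppose that all cells have volume $v$. The Kepler bound gives $v\ge4\sqrt2$. If $v\ge6.5$, the isoperimetric inequality shows that every cell has $S>16.8$. Otherwise $S\le3v<6\,v^{2/3}$, so after rescaling to unit volume every cell satisfies \eqref{eq:linear}. As in the preceding proof,
\[
  \av S>5.2544\,(4\sqrt2)^{2/3}>16.68 .\qedhere
\]
\end{proof}

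\begin{thebibliography}{99}

\bibitem{Bezdek2013} K. Bezdek, \emph{On a strong version of the Kepler conjecture}, Mathematika \textbf{59} (2013), 23--30; arXiv:1111.3092.

\bibitem{BPT2014} D. P. Bourne, M. A. Peletier and F. Theil, \emph{Optimality of the triangular lattice for a particle system with Wasserstein interaction}, Comm. Math. Phys. \textbf{329} (2014), 117--140.

\bibitem{CNvolume} A. Cesaroni and M. Novaga, \emph{The truncated octahedron minimizes surface area among parallelohedra of equal volume}, arXiv:2609.02384.

\bibitem{CNinradius} A. Cesaroni and M. Novaga, \emph{The rhombic dodecahedral conjecture}, arXiv:2610.13975.

\bibitem{Coxeter1958} H. S. M. Coxeter, \emph{Close-packing and froth}, Illinois J. Math. \textbf{2} (1958), 746--758.

\bibitem{FejesToth1964} L. Fejes T\'oth, \emph{Regular Figures}, Pergamon Press, 1964.

\bibitem{GlicksmanRios2007} M. E. Glicksman and P. R. Rios, \emph{Minimal network partitions using average $N$-hedra}, Philos. Mag. \textbf{87} (2007), 189--208.

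\bibitem{Goldberg1935} M. Goldberg, \emph{The isoperimetric problem for polyhedra}, T\^ohoku Math. J. \textbf{40} (1935), 226--236.

\bibitem{HalesHoneycomb} T. C. Hales, \emph{The honeycomb conjecture}, Discrete Comput. Geom. \textbf{25} (2001), 1--22.

\bibitem{HalesKepler} T. C. Hales, \emph{A proof of the Kepler conjecture}, Ann. of Math. \textbf{162} (2005), 1065--1185.

\bibitem{HalesDSP} T. C. Hales, \emph{Dense Sphere Packings: A Blueprint for Formal Proofs}, Cambridge University Press, 2012.

\bibitem{HalesStrong} T. C. Hales, \emph{The strong dodecahedral conjecture and Fejes T\'oth's conjecture on sphere packings with kissing number twelve}, in: Discrete Geometry and Optimization, Fields Inst. Commun. 69, Springer, 2013; arXiv:1110.0402.

\bibitem{Flyspeck} T. C. Hales et al., \emph{A formal proof of the Kepler conjecture}, Forum Math. Pi \textbf{5} (2017), e2.

\bibitem{HalesSong2026} T. C. Hales and L. Song, \emph{The Truncated Octahedral Conjecture}, arXiv:2609.00997.

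\bibitem{HLYZ2005} D. Hug, E. Lutwak, D. Yang and G. Zhang, \emph{On the $L_p$ Minkowski problem for polytopes}, Discrete Comput. Geom. \textbf{33} (2005), 699--715.

\bibitem{Kusner1992} R. Kusner, \emph{The number of faces in a minimal foam}, Proc. Roy. Soc. London Ser. A \textbf{439} (1992), 683--686.

\bibitem{KusnerSullivan1996} R. Kusner and J. M. Sullivan, \emph{Comparing the Weaire--Phelan equal-volume foam to Kelvin's foam}, Forma \textbf{11} (1996), 233--242.

\bibitem{NovagaSong2026} M. Novaga and L. Song, \emph{The isoperimetric problem for four-dimensional parallelohedra}, arXiv:2610.01653.

\bibitem{Rogers1958} C. A. Rogers, \emph{The packing of equal spheres}, Proc. London Math. Soc. (3) \textbf{8} (1958), 609--620.

\bibitem{Schneider2014} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{WeairePhelan1994} D. Weaire and R. Phelan, \emph{A counter-example to Kelvin's conjecture on minimal surfaces}, Philos. Mag. Lett. \textbf{69} (1994), 107--110.

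\end{thebibliography}

\end{document}
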